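\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sd}{sd}

\begin{document}
\title{Dynamic Stability of Capillary Drops of Arbitrary Initial Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the volume preserving motion of a quasi-static drop driven by its
contact angle. In every dimension $N\ge2$ and from every bounded initial wetted
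set, each minimizing movement solution converges to one fixed union of equal
balls. The rate is polynomial in general and exponential when the limit balls
do not touch. When the limit is a single ball we find the optimal exponent, and
we determine the sharp reflection radius that forces this case. The main tool
is a \L ojasiewicz inequality for Serrin's problem whose constant does not
depend on the regularity of the domain.
\end{abstract}
\maketitle

\section{Introduction}

Let $N\ge2$ and $V>0$. This paper concerns the free boundary problem
\begin{equation}\label{PV}\tag{P-V}
\begin{cases}
-\Delta u=\lambda(t)&\text{in }\Om_t=\{u(\cdot,t)>0\},\\
\mathcal V=|Du|^2-1&\text{on }\Gamma_t=\partial\Om_t,
\end{cases}
\qquad \int_{\R^N}u(\cdot,t)=V,
\end{equation}
where $u\ge0$ is the height of a drop and $\mathcal V$ is the outward speed of
its contact line. For a bounded open set $\Om$, let $u[\Om]\in H^1_0(\Om)$ and
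$\lambda[\Om]$ be determined by $-\Delta u=\lambda$ and $\int u=V$. Formally,
\eqref{PV} is the gradient flow of
\[
\J(\Om)=\int|Du[\Om]|^2+|\Om|=V\lambda[\Om]+|\Om|.
\]
An \emph{equilibrium with $k$ drops} is a union $U$ of $k$ disjoint open balls
of radius $r_k$. With $\omega_N=|B_1|$, this radius and the energy are
\[
r_k=\Big(\frac{(N+2)V}{k\,\omega_N}\Big)^{\frac1{N+1}},\qquad
j_k:=\J(U)=\frac{2(N+1)V}{r_k}.
\]
We call $U$ \emph{separated} if the closures of its balls are disjoint.

Given $\rho>0$, write $y\prec x$ if $|y-z|<|x-z|$ for all $z\in\overline{B_\rho}$.
Consider the condition
\begin{equation}\label{Rr}\tag{R$_\rho$}
x\in\Om\ \text{ and }\ y\prec x\quad\Longrightarrow\quad y\in\Om .
\end{equation}
It says that the part of $\Om$ beyond any hyperplane missing $\overline{B_\rho}$
reflects into $\Om$. The \emph{$\rho$-reflection} property of Feldman and Kim
\cite{FK} is \eqref{Rr} together with $B_\rho\subset\Om$. For initial data with
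this property and $\rho\le\frac1{10}V^{1/(N+1)}$, they constructed star-shaped
viscosity solutions and proved convergence to a ball modulo translations. They
left open the rate and the uniqueness of the limit ball. Guidotti \cite{G}
obtained exponential convergence for small smooth perturbations of a disc.
Feldman \cite{F} obtained an exponential rate modulo translations, assuming that
the solution stays connected and $C^2$ with uniform interior ball and John
conditions. Weak solutions for general data were constructed by Grunewald and
Kim \cite{GK}.

Our main result assumes neither geometry nor regularity. \emph{Energy solutions}
are the limits of the discrete scheme of \cite{FK} with its restrictions on shape
and speed removed; see Definition~\ref{def:scheme}. Set
\[
e(t)=\|u(\cdot,t)-u[U]\|_{L^\infty}+d_H(\Om_t,U)+d_H(\Gamma_t,\partial U).
\]

\begin{thm}\label{main}
Let $\Om_0\subset\R^N$ be any nonempty bounded open set.
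\begin{enumerate}[(a)]
\item Energy solutions starting from $\Om_0$ exist for all time. They have volume
$V$, stay in a fixed ball, and satisfy
$\{d(\cdot,\Om_0^c)>t\}\subset\Om_t\subset\{d(\cdot,\Om_0)\le Ct^{1/3}\}$.
\item For each energy solution there is an equilibrium $U$ such that
$e(t)\le C(1+t)^{-\sigma}$, where $\sigma=\sigma(N)>0$.
\item If $U$ is separated, then $e(t)\le C\exp(-ct)$.
\item If $U$ is a single ball, then $e(t)\le C_\mu\exp(-\mu t)$ for every
$\mu<2/r_1$. The number $2/r_1$ cannot be replaced by a larger one.
\end{enumerate}
The constants $C,c,C_\mu$ may depend on the solution.
\end{thm}

\begin{thm}\label{single}
\begin{enumerate}[(a)]
\item The limit $U$ is a single ball if $\Om_0$ satisfies \eqref{Rr} with
$\rho<r_2$, and also if $\J(\Om_0)<j_2$. Neither $r_2$ nor $j_2$ can be replaced
by a larger number.
\item If $\Om_0\supset\overline{B_\rho}$ satisfies \eqref{Rr} with
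$\rho<3^{-\frac{N+2}{N+1}}r_1$, then every energy solution is a H\"older
continuous, uniformly star-shaped viscosity solution of \eqref{PV}.
\item Each solution constructed in \cite[Theorem 1.1]{FK} converges to one fixed
ball, at the rate given in Theorem~\ref{main}(d).
\end{enumerate}
\end{thm}

\begin{rem}
For $N=2$ we have $r_2=(2V/\pi)^{1/3}\approx0.86\,V^{1/3}$. The sets allowed in
(a) need not be star-shaped or connected, since every open subset of $B_\rho$
satisfies \eqref{Rr}. The sharpness of $r_2$ refers to \eqref{Rr} alone, without
the inclusion $B_\rho\subset\Om_0$. The range of $\rho$ in (b) contains the range
in \cite{FK}.
\end{rem}

The simplest case of the static estimate behind these results is the following.

\begin{thm}\label{static}
If $\Om\subset B_R$ is an open set of class $C^3$ and $\J(\Om)\le j_2-\delta$
with $\delta>0$, then
\[
\J(\Om)-j_1\le C(N,V,R,\delta)\int_{\partial\Om}(|Du[\Om]|^2-1)^2 .
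\]
\end{thm}

Feldman \cite{F} asked for this inequality with a constant that can be controlled
along the flow. The constants in \cite{F,MP} depend on interior ball conditions.

\begin{rem}
We do not prove that energy solutions are unique, and we do not claim that
$\sigma$ is optimal. We treat only the velocity law $|Du|^2-1$, as does the main
theorem of \cite{FK}. As written in \eqref{PV}, all components of the wetted set
share one multiplier $\lambda(t)$.
\end{rem}

\subsection{Main challenges and strategy}
A general drop can pinch, merge and enclose holes. Any inequality between energy
and dissipation must therefore hold on very irregular sets. We start from
Weinberger's $P$-function \cite{W} and from the integral and trace identities of
\cite{BNST,F,MP}. In \cite{F,MP} these are combined with a Poincar\'e inequality
on $\Om$, whose constant we cannot control. We use the Poincar\'e inequality only
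on fixed balls, and we treat the layer near the contact line through the level
sets of $u$. Closeness to a union of balls was obtained in \cite{BNST} under a
pointwise upper bound on $|Du|$, which is not available here.

Applying such an inequality to each step of a discrete scheme is the strategy of
\cite{JMPS,JMOS} for volume preserving mean curvature flow in dimensions two and
three. The scheme and the covering argument for its dissipation go back to
\cite{ATW,LS}. The use of reflections is taken from \cite{FK}. The optimal rate
comes from an improvement of flatness in the spirit of \cite{DS}.

\subsection{Outline of the paper}
Section~2 proves the static inequality. Section~3 constructs energy solutions and
shows that the inequality applies to every discrete step. Section~4 proves
convergence. Section~5 treats the optimal rate and viscosity solutions. The
appendix contains the packing estimate that identifies the threshold $r_2$.

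\section{The Equilibrium Problem}

Fix $R$, and let $\mathcal C$ be the class of nonempty open sets $\Om\subset B_R$
with $\J(\Om)\le R$. On $\mathcal C$ the multiplier is bounded above and away from
zero, and $u[\Om]$ is bounded. Implicit constants in this section depend on
$N,V,R$.

\begin{DEF}
Let $\eta>0$. A set $\Om\in\mathcal C$ is \emph{$\eta$-critical} if $u=u[\Om]$ is
Lipschitz on $\R^N$, $\Om=\{u>0\}$, and there are Lipschitz functions $\gamma,g$
such that, with $v=\gamma+g$,
\begin{gather}
\limsup_{\Om\ni y\to x}|Du(y)|^2\le1+v(x)\quad\text{for }x\in\partial\Om,\label{C1}\\
\int_\Om(|Du|^2-2\lambda u+1)\dv X-2Du\cdot DX\,Du+\dv(vX)=0
\quad\text{for all smooth }X,\label{C2}\\
\limsup_{t\to0}\frac1t\int_{\{0<u<t\}}\gamma^2(1+|Du|^2)
+\int_\Om(|g|+|Dg|)(1+|Du|)\le\eta^2.\label{C3}
\end{gather}
\end{DEF}

Here $v$ stands for the velocity $|Du|^2-1$, and $g$ is the part of it that is
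far from zero.

\begin{thm}\label{loj}
Let $\mathcal K$ be a compact family of equilibria with $k$ drops, and let
$\alpha=\frac1{4(N+4)^2}$. There are $\delta_0,C>0$, depending also on
$\mathcal K$, with the following property. If $\Om$ is $\eta$-critical and
$\eta+\|u[\Om]-u[U]\|_{L^1}\le\delta_0$ for some $U\in\mathcal K$, then
\[
\J(\Om)-j_k\le C\eta^{1+\alpha}.
\]
If all members of $\mathcal K$ are separated, then $\J(\Om)-j_k\le C\eta^2$.
\end{thm}

\subsection{Integral identities}
Replacing $u$ by $\frac\lambda Nu(\frac N\lambda x)$ changes $\eta$ and $R$ by
bounded factors. We therefore work with $-\Delta u=N$ and $\eta\le1$; now $\int u$
is merely bounded above and away from zero. In $\Om$ define
\[
Z=x+Du,\qquad P=u+\tfrac12(|Du|^2-1).
\]
Then $Z$ is harmonic, $DZ$ is symmetric and trace free, and
\begin{equation}\label{alg}
DP=DZ\,Du,\qquad\Delta P=|DZ|^2,\qquad u=P+\tfrac12(1-|x-Z|^2).
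\end{equation}
We will often use that
\begin{equation}\label{flat}
-\tfrac12\le P\le-\tfrac14\quad\text{on }\{0<u\le\tfrac18,\ |Du|\le\tfrac12\}.
\end{equation}
Write $\av f_t=\frac1t\int_{\{0<u<t\}}f|Du|^2$, and let $\av f_0$ denote the upper
limit as $t\to0$. For bounded $f\in C^2(\Om)$ and a.e.\ $s>0$, Green's formula
gives
\begin{equation}\label{green}
\int_{\{u=s\}}f|Du|=N\int_{\{u>s\}}f+\int(u-s)_+\Delta f .
\end{equation}
By the coarea formula, $\av f_t$ is the mean of \eqref{green} over $0<s<t$. In
particular, $N\int_\Om f\le\av f_0$ and $\av f_t\le\av f_0$ when $f\ge0$ is
subharmonic, and $\av1_0=N|\Om|$. If a locally Lipschitz field $Y$ and its
divergence are bounded in $\Om$, testing with $\min(u/t,1)$ gives
\begin{equation}\label{div}
\int_\Om\dv Y=-\lim_{t\to0}\frac1t\int_{\{0<u<t\}}Y\cdot Du,
\qquad\text{hence}\quad
\Big|\int_\Om\dv(\gamma Y)\Big|\le\eta\,\av{|Y|^2}_0^{1/2}.
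\end{equation}
Let $\beta(s)=\sqrt{1+s^2}-1$. It is convex and comparable to $\min(s^2,|s|)$.

\begin{lem}\label{basic}
The number $A=-\frac12\int_\Om\dv(vZ)$ satisfies $0\le A\lesssim\eta$. With
$\e=A+\eta^2$, for all $t>0$ and all measurable $K$,
\[
\int_\Om u|DZ|^2+\beta(P)\lesssim\e,\qquad
\int_\Om|P|+\av{|P|}_t\lesssim\eta,\qquad
\int_K|Du|^2\lesssim|K|+\eta^2 .
\]
\end{lem}

\begin{proof}
Every boundary point is regular, because $u$ is a barrier. Let $H$ be the harmonic
function with boundary values $v/2$. By \eqref{C1} and \eqref{alg}, $w=H-P$ is
superharmonic and nonnegative. By \eqref{green} and \eqref{div},
$2N\int H=\av v_0=-\int\dv(vDu)$. Taking $X=x$ in \eqref{C2} and using
$\int|Du|^2=N\int u$ gives $2N\int P=\int\dv(vx)$. Both quantities are $O(\eta)$
by \eqref{C3} and \eqref{div}. Thus $A=N\int w\in[0,C\eta]$. Formula \eqref{green}
for $w$ now gives $\int u|DZ|^2\le A$ and $\av w_t\le A$.

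Since $\beta(H)$ is subharmonic,
\[
\int_\Om\beta(H)+\av{\beta(H)}_t\lesssim\av{\beta(v/2)}_0
\lesssim\av{\gamma^2}_0+\av{|g|}_0\lesssim\eta^2,
\]
where we used \eqref{div} with $Y=|g|Du$. The lemma follows from $|P|\le w+|H|$,
$|H|\lesssim\eta+\beta(H)/\eta$ and $|Du|^2\le1+2H\lesssim1+\beta(H)$.
\end{proof}

Approximating $uDu$ by $(u-t)_+Du$, we find that $u^2\in H^2(\R^N)$ and
\begin{equation}\label{usq}
D(uDu)=uDZ-uI+Du\otimes Du .
\end{equation}
Moreover $\Delta u\ge-C$ in $\R^N$. For any $1$-Lipschitz function $f$, the mean
value inequality therefore gives
\begin{equation}\label{mean}
u\le f+C\|u-f\|_{L^1}^{1/(N+1)}\qquad\text{whenever }\|u-f\|_{L^1}\le1 .
\end{equation}

\begin{lem}[Compactness]\label{bubble}
If $\Om_j$ is $\eta_j$-critical and $\eta_j\to0$, then there is an equilibrium
$U$ such that, along a subsequence, $u[\Om_j]\to u[U]$ in $H^1$ and
$|\Om_j\triangle U|\to0$.
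\end{lem}

\begin{proof}
We may assume that the multipliers converge and that the normalized profiles
satisfy $u_j\to u$ weakly in $H^1$ and a.e. By \eqref{flat} and the bound
$\av1_t\lesssim1$, we have $|\{0<u_j<t\}|\lesssim t+\eta_j$ for $t\le\frac18$.
Hence $\one_{\Om_j}\to\one_{\{u>0\}}$ in $L^1$. Since $\int|P_j|\to0$, it follows
that $|Du_j|^2\to(1-2u)\one_{\{u>0\}}$ in $L^1$.

By \eqref{usq}, $u_jDu_j$ is bounded in $W^{1,1}$, so a subsequence of $Du_j$
converges to $Du$ a.e.\ on $\{u>0\}$. Thus $|Du|^2=(1-2u)\one_{\{u>0\}}$, the
function $u$ is Lipschitz, and the convergence is strong in $H^1$. Passing to the
limit in \eqref{usq} gives $D^2u=-I$ in $\{u>0\}$. On each component, therefore,
$u=\frac12(1-|x-z|^2)$ for some $z$, and the component is $B_1(z)$. Undoing the
normalization gives an equilibrium.
\end{proof}

\subsection{Reduction and interior estimate}
We begin the proof of Theorem~\ref{loj}. Below, $o(1)$ denotes a quantity that
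tends to zero with $\delta_0$. By Lemma~\ref{bubble} there are points
$z_1,\dots,z_k$ with $|z_i-z_j|\ge2-o(1)$ for $i\neq j$ such that
\[
\|u-p_+\|_{H^1}+|\Om\triangle\{p>0\}|=o(1),\qquad
p=\max_ip_i,\quad p_i=\tfrac12(1-|x-z_i|^2).
\]
By \eqref{mean}, also $u\le p_++o(1)$. Put
\[
m=\int u,\qquad L=|\Om|-Nm,\qquad
L_k=k\int_{B_1}(1-|x|^2)=\frac{2k\omega_N}{N+2}.
\]
The energy before normalization equals $(V/m)^{N/(N+1)}(L+2Nm)$. For fixed $L$
this expression is stationary at $m=L/2$, and $L-2m=-2\int P=O(\eta)$. Hence
$\J=c_VL^{1/(N+1)}+O(\eta^2)$ with $c_V=(N+1)(2V)^{N/(N+1)}$, while
$j_k=c_VL_k^{1/(N+1)}$. So it suffices to bound $L-L_k$ from above.

\begin{lem}\label{interior}
After moving each $z_i$ by $o(1)$, we have
$\|u-p_i\|^2_{H^1(B_{1-\delta}(z_i))}\lesssim\delta^{-3}\e$ for all
$0<\delta\le\frac12$.
\end{lem}

\begin{proof}
For a point $z$, let $\tau_z=|Z-z|+|P|$ in $\Om$ and $\tau_z=\infty$ outside
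$\Om$. At points of $B_{1-\delta}(z)$ where $\tau_z\le\delta/4$, \eqref{alg}
gives $u\ge\delta/4$ and $|Du|\le1$. Consider a $C$-Lipschitz function of $(Z,P)$
that is constant for $\tau_z\ge\delta/4$. Extended by this constant, it is
Lipschitz on $B_{1-\delta}(z)$, and its Dirichlet integral there is
$O(\e/\delta)$ by Lemma~\ref{basic}.

First let $\delta=\frac12$, and let $z$ be the original $i$-th center. Take a
cutoff $\chi=\chi(\tau_z)$ equal to $1$ for $\tau_z\le\frac1{16}$ and to $0$ for
$\tau_z\ge\frac18$. On $B_{1/2}(z)$ the function $\tau_z$ is $o(1)$ in measure.
The Poincar\'e inequality therefore gives a vector $b=o(1)$ with
\[
\int_{B_{1/2}(z)}(1-\chi)^2+|\chi\cdot(Z-z)-b|^2\lesssim\e .
\]
Set $z_i=z+b$ and $\tau=\tau_{z_i}$. Then
$\int_{B_{1/4}(z_i)}\min(\tau,1)^2\lesssim\e$. Applying the Poincar\'e inequality
to $\min(\tau,\delta/4)$ yields
$\int_{B_{1-\delta}(z_i)}\min(\tau,1)^2\lesssim\delta^{-3}\e$.
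Where $\tau\le1$, \eqref{alg} gives $|u-p_i|+|D(u-p_i)|\lesssim\tau$. On the
remaining set we use the last estimate of Lemma~\ref{basic}.
\end{proof}

\subsection{Separated drops}
Here $|z_i-z_j|\ge2+8\kappa$ for a fixed $\kappa>0$. Let
$U_a=\bigcup_iB_{1+a}(z_i)$. Choose a smooth, compactly supported, divergence free
field $\xi$ that equals $z_i$ on $B_{1+2\kappa}(z_i)$. To obtain it, write $z_i$
as the divergence of an antisymmetric matrix field and cut that field off. Choose
also a smooth $0\le\zeta\le1$ with $\zeta=0$ on $U_\kappa$ and $\zeta=1$ off
$U_{2\kappa}$. Set
\[
Y=Z-\xi,\qquad f=|Y|^2+\zeta .
\]
On $\Om\setminus U_\kappa$ we have $f+\beta(P)\ge c$. This is clear off
$U_{2\kappa}$. On $U_{2\kappa}\setminus U_\kappa$ it follows from
$0<u=P+\frac12(1-|x-z_i-Y|^2)$. Consequently
$\Delta f\lesssim|DZ|^2+f+\beta(P)$ throughout $\Om$, and \eqref{green} gives
$\av f_t\lesssim\int_\Om f+\e$.

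Fix $t\le\frac18$. For small $\delta_0$ we have
$\{u\ge t\}\subset\bigcup_iB_{1-t/4}(z_i)$. We use Lemma~\ref{interior} on this
set and \eqref{flat} on its complement to get
\[
\int_\Om f\le4t\av f_t+Ct^{-3}\e\le Ct\int_\Om f+Ct^{-3}\e .
\]
Choosing $t$ small, we obtain $\int_\Om f\lesssim\e$, and hence
$\av f_s\lesssim\e$ for all $s$. Since $\dv\xi=0$, \eqref{C2} gives
\[
2A=-\int_\Om\dv(vY)-2\int_\Om Du\cdot D\xi\,Du .
\]
The first term is $O(\eta\sqrt\e+\eta^2)$ by \eqref{div} and \eqref{C3}. Where
$D\xi\ne0$ we have $f\ge1$ and $u<s$ for some $s=o(1)$. The second term is thus at
most $Cs\av f_s=o(1)\e$. It follows that $\e\lesssim\eta^2$. Finally, integration
by parts gives $\int_\Om|Y|^2=\int_\Om|x-\xi|^2-Nm$, so
\[
L=\int_\Om(1-|x-\xi|^2)+\int_\Om|Y|^2\le L_k+\int_\Om f\le L_k+C\eta^2 .
\]
This proves the second assertion of Theorem~\ref{loj}.

\subsection{Drops that may touch}
Now we know only that $\e\lesssim\eta$. We will estimate $L$ at height
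$t=\eta^\alpha$, where the drops are apart. For $0\le s\le\frac14$ set
\[
m(s)=\int(u-s)_+,\qquad L(s)=(1-2s)|\{u>s\}|-Nm(s),\qquad I(s)=\int_{\{u>s\}}P,
\]
and $c_s=(1-2s)^{-(N+2)/2}$. Since $\int_{\{u>s\}}|Du|^2=Nm(s)$, we have
$2I=(N+2)m+(1-2s)m'$. As $I=O(\eta)$, this yields
\begin{equation}\label{ode}
L(s)=2m(s)-2I(s),\qquad\big(c_sm(s)\big)'=O(\eta).
\end{equation}

1. \emph{Localization.} Lemma~\ref{interior} with $\delta=\frac14$ gives
$m(\frac14)=k\int(p_1-\frac14)_++O(\sqrt\eta)$. By \eqref{ode},
$m(0)=k\int(p_1)_++O(\sqrt\eta)$.

Let $\delta=\eta^{1/(N+4)}$. The balls $B_{1-2\delta}(z_i)$ are disjoint.
Otherwise two of the balls $B_{1-\delta}(z_i)$ would share a ball of radius
$\delta$; since $|Dp_i-Dp_j|\ge1$, Lemma~\ref{interior} would give
$\delta^N\lesssim\delta^{N+1}$. By the same lemma, the balls $B_{1-2\delta}(z_i)$
carry all but $O(\delta)$ of the mass $m(0)$, and
$\|u-p_+\|_{L^1}\lesssim\delta$. We have $\delta^{1/(N+1)}\ll t$. So by
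\eqref{mean}, the sets $\{u\ge t\}$ and $\{p\ge t\}$ are compactly contained in
the disjoint union $W=\bigcup_iB_{1-t/4}(z_i)$.

2. \emph{Heights between $t$ and $2t$.} Let $\varphi=u-p$, so that
$\|\varphi\|_{H^1(W)}^2\lesssim t^{-3}\eta$. In $\Om\cap W$ the function $\varphi$
is harmonic, and $P=\varphi+Du\cdot D\varphi-\frac12|D\varphi|^2$. For
$t\le s\le2t$, integration by parts gives
$L(s)=\int_{\{u>s\}}|D\varphi|^2+2(p-s)$, while $L_k/c_s=2\int(p-s)_+$.

Let $\vartheta$ increase smoothly from $0$ to $1$ on $[t,2t]$ and be constant on
either side, with $|\vartheta'|+t|\vartheta''|\lesssim1/t$. Then
\begin{align*}
\int\vartheta'(s)\Big(L(s)-\frac{L_k}{c_s}\Big)ds
&=\int_W\vartheta(u)|D\varphi|^2-2\int_W\int_p^u(s-p)\vartheta'(s)\,ds\,dx\\
&=-\int_W\vartheta'(u)\,\varphi\,(Du\cdot D\varphi+\varphi)
+O\Big(t^{-2}\int_W|\varphi|^3\Big)\\
&\lesssim t^{-2}\int_W|\varphi|\big(\varphi^2+|P|\one_\Om+|D\varphi|^2\big).
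\end{align*}
Let $a=\eta^{1/(2N+4)}$. The set $\{|\varphi|\le a\}$ contributes
$O(t^{-5}a\eta)$. By the Sobolev inequality, the rest of $W$ has measure at most
$C(a^{-2}t^{-3}\eta)^{1+2/N}\le Ct^{-6}\eta^{1+1/N}$. There the integrand is
$O(1+|Du|^2)$, and the last estimate of Lemma~\ref{basic} applies. The total is
$O(t^{-8}a\eta)=O(\eta^{1+\alpha})$. Hence
\begin{equation}\label{height}
c_sL(s)-L_k\le C\eta^{1+\alpha}\quad\text{for some }s\in[t,2t].
\end{equation}

3. \emph{The bottom layer.} The matrix field $\Delta(u^2)I-D^2(u^2)$ is divergence
free. Subtracting it in \eqref{C2} and using \eqref{usq}, we obtain
\[
2\int_\Om P\dv X-uDZ:DX=\int_\Om\dv(vX)=\int_\Om g\dv X+O(\eta)\|X\|_\infty .
\]
Let $\Theta$ be smooth, zero on $[0,2t]$ and the identity on $[3t,\infty)$, with
$|\Theta''|\lesssim1/t$. By \eqref{alg} and Lemma~\ref{basic},
\[
\int_\Om\Theta'(u)P\dv X-\Theta(u)DZ:DX
=-\int_\Om\Theta''(u)P\,Du\cdot X=O(\eta/t)\|X\|_\infty .
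\]
Thus the function $F=\big((1-\Theta'(u))P-\frac g2\big)\one_\Om$ satisfies
$DF=\dv Q+\nu$. Here $Q=(u-\Theta(u))DZ$ has $\|Q\|_{L^2}^2\lesssim t\eta$, and
$\nu$ is a vector measure of mass $O(\eta/t)$. All of these have compact support,
so $F=\Delta^{-1}\dv\dv Q+\Delta^{-1}\dv\nu$. Plancherel's theorem and the weak
type bound for the kernel $|x|^{1-N}$ give
\[
|\{|F|\ge\tfrac18\}|\lesssim t\eta+(\eta/t)^{N/(N-1)}\lesssim\eta^{1+\alpha}.
\]
Also $|\Om\cap\{|g|\ge\frac14\}|\lesssim\eta^2$. By \eqref{flat}, the set
$\{0<u\le2t,\ |Du|\le\frac12\}$ therefore has measure $O(\eta^{1+\alpha})$. On the
rest of the layer we use $\av{|P|}_{3t}\lesssim\eta$. We conclude that
$\int_{\{0<u\le2t\}}|P|\lesssim\eta^{1+\alpha}$. By \eqref{ode},
\[
L(0)-c_sL(s)=O(t\eta)-2\int_{\{0<u\le s\}}P=O(\eta^{1+\alpha}).
\]
Together with \eqref{height}, this completes the proof of Theorem~\ref{loj}.\qed

\begin{proof}[Proof of Theorem~\ref{static}]
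Let $q=|Du|^2$. Fix a Lipschitz function $0\le\chi_0\le1$ that equals $1$ on
$[\frac12,\frac32]$ and is supported in $[\frac14,2]$. Take
$\gamma=\chi_0(q)(q-1)$ and $g=(1-u/t)_+(q-1-\gamma)$. Then $v=q-1$ on
$\partial\Om$, and \eqref{C2} is the Rellich identity. For small $t$, the coarea
formula gives \eqref{C3} with any given $\eta^2>C\int_{\partial\Om}(q-1)^2$. If
$\eta$ is bounded away from zero there is nothing to prove. Otherwise
Lemma~\ref{bubble} and $\J(\Om)\le j_2-\delta$ place $\Om$ near a single ball, and
Theorem~\ref{loj} applies.
\end{proof}

\section{Gradient Flow}

\subsection{Discrete gradient flow scheme}
Let $\sd_E=d(\cdot,E)-d(\cdot,E^c)$. Up to a constant, the functional
$\J(\Om)+h^{-1}\int_{\Om\triangle E}d(x,\partial E)$ of \cite{FK} equals
$\int|Du|^2+\int_\Om(1+\sd_E/h)$. It always pays to wet the region where the last
integrand is negative. This leads to the following formulation.

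\begin{DEF}\label{def:scheme}
Fix $h>0$ and put $u_0=u[\Om_0]$. Given $E=\Om_{n-1}$, let $u_n$ be any minimizer of
\[
\F(w)=\int|Dw|^2+\int_{\{w>0\}}q,\qquad q=(1+\sd_E/h)_+,
\]
among $0\le w\in H^1(\R^N)$ with $\int w=V$, and let $\Om_n=\{u_n>0\}$. A
superscript $h$ denotes the step function of time that takes its $n$-th value on
$((n-1)h,nh]$. An \emph{energy solution} is a function $u$ such that, along some
sequence $h\to0$, $u^h(t)\to u(\cdot,t)$ in $L^1$ for every $t\ge0$.
\end{DEF}

From now on constants depend on $N,V,\Om_0$, and $h$ is small. When we discuss a
single step we write $u,\Om,\Gamma,\sd$ for $u_n,\Om_n,\partial\Om_n,\sd_E$. We
also set
\[
\DD_n=h^{-2}\int_{\Om\triangle E}|\sd| .
\]
The next two lemmas are proved together by induction on $n$, so we may assume that
$E$ is bounded and open with $\J(E)\le\J(\Om_0)$. The first adapts estimates of
Alt and Caffarelli \cite{AC}; see also \cite{V}.

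\begin{lem}\label{step}
Minimizers exist and are locally Lipschitz. With $\lambda=V^{-1}\int|Du|^2$, they
satisfy $\Delta u\ge-\lambda$ in $\R^N$ and $-\Delta u=\lambda$ in $\Om$, and
$\Om\supset\{\sd<-h\}$. Moreover:
\begin{enumerate}[(i)]
\item If $-\Delta w=\lambda$ in a ball $B$ of radius $r$ and $w=u$ on
$\partial B$, then $w\ge u$ and
$\int_B|D(w-u)|^2\lesssim|B\setminus\Om|\sup_Bq+r^{N+2}$.
\item If $u(x)=0$, then $|Du|\lesssim\sup_{B_{8r}(x)}\sqrt q+r$ in $B_r(x)$.
\item If $r^{-1}\sup_{B_r(x)}u+r\le c\inf_{B_r(x)}\sqrt q$, then $u=0$ in
$B_{r/2}(x)$.
\item For $x\in\Gamma$ we have $\limsup_{\Om\ni y\to x}|Du(y)|^2\le q(x)$.
\item Let $\phi\in C^1$ vanish at $x\in\Gamma$. If $\phi\le u$ near $x$, then
$|D\phi(x)|^2\le1+\sd(x)/h$. If $u\le\phi_+$ near $x$, the reverse inequality holds.
\end{enumerate}
\end{lem}

\begin{proof}
Since $q\to\infty$ at infinity, minimizing sequences are tight, and the direct
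method gives a minimizer. We have $\F(u)\le\F(u[E])\le\J(\Om_0)$. Comparing $u$
with $Vw/\int w$ shows that, with $M=2\J(\Om_0)/V$,
\begin{equation}\label{quasi}
\F(u)\le\F(w)+M\Big(\int(u-w)\Big)_+\qquad\text{for all }w\ge0 .
\end{equation}
The normalized competitors $(u-t\varphi)_+$, with $t,\varphi\ge0$, give
$\Delta u\ge-\lambda$. In the open set $\{\sd<-h\}$ we have $q=0$. There the
competitors $u+t\varphi$ give $-\Delta u\ge\lambda$, and hence $u>0$.

For $w$ as in (i), \eqref{quasi} gives
$\int_B|D(w-u)|^2\le|B\setminus\Om|\sup_Bq+2\lambda\int_B(w-u)$. The Poincar\'e
inequality proves (i). Testing $\Delta(u-w)$ with a cutoff, we deduce that
$(\Delta u+\lambda)(\frac12B)\lesssim r^{N-1}(\sup_B\sqrt q+r)$. This bounds the
radial derivative of the spherical means of $u$. So $u$ is continuous and grows at
most linearly from its zeros. Two-sided variations give $-\Delta u=\lambda$ in
$\Om$, and interior gradient estimates give (ii).

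For (iii), let $S=\sup_{B_r}u$ and $q_0=\inf_{B_r}q$. Let $\psi$ vanish on
$B_{r/2}$, equal $S$ on $\partial B_r$, and solve $-\Delta\psi=M/2$ in between.
Use $w=\min(u,\psi)$ in $B_r$ in \eqref{quasi}, and then the trace inequality:
\begin{align*}
\int_{B_{r/2}}|Du|^2+q\one_\Om-Mu&\le2\int_{\partial B_{r/2}}u|D\psi|\\
&\lesssim\Big(\frac Sr+r\Big)\Big(\frac1{\sqrt{q_0}}+\frac S{rq_0}\Big)
\int_{B_{r/2}}|Du|^2+q\one_\Om .
\end{align*}
Since $S\le c^2q_0$, for small $c$ the last integral must vanish.

If $q(x)=0$, then (iv) and (v) follow from (ii). Suppose $q(x)>0$. The error in
\eqref{quasi} is $O(r^{N+1})$ in balls of radius $r$ centered on $\Gamma$. So
blow-up limits with centers on $\Gamma$ tending to $x$ are local minimizers of
$\int|Dw|^2+q(x)\one_{\{w>0\}}$, as in \cite{AC}. By (iii), the origin lies on
their free boundary. Such minimizers satisfy $|Dw|^2=q(x)$ in the viscosity sense,
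that is, in the sense of (v) \cite[Chapter 7]{V}. Blowing up at $x$ proves (v).

Let $\ell^2>0$ be the upper limit in (iv), attained along $y_j\to x$. Blow up at
scale $d(y_j,\Gamma)$ about a point of $\Gamma$ nearest to $y_j$. The limit $w$ is
$\ell$-Lipschitz and harmonic in $B_1(\nu)$ for some unit vector $\nu$, with
$w(0)=0$ and $|Dw(\nu)|=\ell$. The strong maximum principle and analytic
continuation give $w(y)=\ell\,y\cdot\nu$ for $y\cdot\nu>0$. The viscosity property
then gives $\ell^2\le q(x)$.
\end{proof}

\begin{lem}[Reflection]\label{reflect}
If $E$ satisfies \eqref{Rr}, then $u(y)\ge u(x)$ whenever $y\prec x$. All the sets
$\Om_n$ belong to $\mathcal C$ for one value of $R$, we have $u_n=u[\Om_n]$, and
\begin{equation}\label{diss}
\J(\Om_n)+h\DD_n\le\J(\Om_{n-1}).
\end{equation}
\end{lem}

\begin{proof}
Let $y\prec x$. Reflecting points of $E$ and of $E^c$ in the bisector of $x$ and
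$y$ shows that $\sd(y)\le\sd(x)$. Equality would make $\sd$ constant on
$\{y':y\prec y'\prec x\}$. This set is open and contains the points of the open
segment near $x$. As $\partial E$ has no interior, equality is impossible.

Let $\pi$ be the reflection in a hyperplane missing $\overline{B_\rho}$, and let
$H$ be the open half-space that does not contain the ball. Define
$u^\pi=\min(u,u\circ\pi)$ in $H$ and $u^\pi=\max(u,u\circ\pi)$ elsewhere. This
polarization preserves volume and Dirichlet energy, so
\[
0\ge\F(u)-\F(u^\pi)=\int_{\{x\in H\cap\Om:\ \pi x\notin\Om\}}q(x)-q(\pi x).
\]
The integrand is positive, because $\sd(x)>\sd(\pi x)\ge-h$. Hence $u^\pi$ is a
minimizer with the same positivity set up to a null set. Strict convexity of the
Dirichlet energy gives $u^\pi=u$, which is the first claim.

Any bounded $\Om_0$ satisfies \eqref{Rr} for large $\rho$, and then so does every
$\Om_n$. It follows that
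\begin{equation}\label{inball}
x\in\Om_n\quad\Longrightarrow\quad B_{|x|-2\rho}\subset\Om_n .
\end{equation}
Since $\Om$ has finite measure, it is bounded, and so $u=u[\Om]$. Both $\Om$ and
$E$ contain $\{\sd<-h\}$, so $\F(u)\le\F(u[E])$ is exactly \eqref{diss}. Finally,
$|\Om_n|\le\J(\Om_0)$ and \eqref{inball} give a uniform $R$.
\end{proof}

\subsection{Dissipation estimates}

\begin{lem}\label{density}
If $x\in\Gamma$ and $d=|\sd(x)|$, then
$d^{N+1}\lesssim\int_{B_d(x)\cap(\Om\triangle E)}|\sd|$.
\end{lem}

\begin{proof}
It suffices to show that $\Om\triangle E$ fills a fixed fraction of
$B=B_{7d/8}(x)$. We use parts (i)--(iii) of Lemma~\ref{step}.

Suppose $\sd(x)>0$. For small $h$, (iii) gives
$\sup_{B_{d/2}(x)}u\gtrsim d(1+d/h)^{1/2}$. By (ii),
$|Du|\lesssim(1+d/h)^{1/2}$ in $B$. So $\Om\cap B$ contains a ball of radius $cd$.

Suppose $\sd(x)<0$, so that $d\le h$, and assume $|B\setminus\Om|\le ad^N$. For
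$w$ as in (i) we have $\int_B(w-u)^2\lesssim(a+h^2)d^{N+2}$, while
$u(y)\lesssim|y-x|$ in $B$. Averaging $w$ over a small ball about $x$ shows that
$w(x)/d\to0$ as $a,h\to0$. By Harnack's inequality, $u\le w=o(d)$ in
$B_{3d/4}(x)$. Let $y$ be the midpoint of $x$ and a nearest point of $\partial E$.
Then $q\ge\frac14$ in $B_{d/4}(y)$, so $u=0$ in $B_{d/8}(y)$ by (iii). This is a
contradiction when $a$ and $h$ are small.
\end{proof}

Apply the lemma to any point of $\Gamma$ in $B_{\sd(y)/2}(y)$, where
$y\in\Om\setminus\overline E$; if there is no such point, this ball lies in
$\Om\setminus E$. In both cases \eqref{diss} gives
\begin{equation}\label{onestep}
\{\sd<-h\}\subset\Om\subset\{\sd\le Ch^{1/(N+1)}\}.
\end{equation}
By Vitali's lemma, the family $B_{|\sd(x)|}(x)$, $x\in\Gamma\setminus\partial E$,
contains disjoint balls $B^j$, of radii $d_j$, such that every ball of the family
lies in some $5B^j$. By Lemma~\ref{density} and Lemma~\ref{step}(ii),
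\begin{equation}\label{vitali}
\sum_jd_j^{N+1}\lesssim h^2\DD_n,\qquad
|q-1|\lesssim\frac{d_j}h\ \text{ and }\ |Du|\lesssim\Big(1+\frac{d_j}h\Big)^{1/2}
\text{ in }6B^j .
\end{equation}
Call $j$ \emph{large} if $d_j\ge h/10$. There are finitely many large $j$, and the
corresponding balls $5B^j$ cover the $h/2$-neighborhood of
$\Sigma=\Gamma\cap\{|\sd|\ge h/2\}$. For $\varphi\ge0$, the choice
$w=(u-t\varphi)_+$ in \eqref{quasi} gives
\begin{equation}\label{layer}
\frac1t\int_{\{0<u\le t\varphi\}}q\le\int2|Du||D\varphi|+t|D\varphi|^2+M\varphi .
\end{equation}
In particular, $\int_{\{0<u<t\}}q\lesssim t$ for $t\le1$.

\begin{prop}\label{critical}
For $n\ge1$, the set $\Om_n$ is $\eta$-critical whenever $\eta^2>C\DD_n$.
\end{prop}

\begin{proof}
Let $\zeta_j$ be a cutoff between $5B^j$ and $6B^j$. With $\chi_0$ as in the proof
of Theorem~\ref{static}, put
\[
\gamma=\chi_0(q)(q-1),\qquad g=(q-1-\gamma)\max_{j\text{ large}}\zeta_j,
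\]
where an empty maximum is zero. Then $1+v=q$ on $\Gamma$, so \eqref{C1} is
Lemma~\ref{step}(iv). Moving $u$ along the flow of $X$ and normalizing the volume
gives \eqref{C2} with $q-1$ in place of $v$. By \eqref{div}, this replacement does
not change the integral.

On a large ball $6B^j$ we have $|g|+|Dg|\lesssim1/h$. By \eqref{vitali}, the second
term of \eqref{C3} is at most
$C\sum_{j\text{ large}}d_j^Nh^{-1}(d_j/h)^{1/2}\lesssim\DD_n$.

Near $\Gamma$ we have $1+|Du|^2\lesssim q$ wherever $\gamma\ne0$. The first term of
\eqref{C3} is therefore at most $C\int\gamma^2d\nu$, where $\nu$ is some weak limit
of the measures $t^{-1}q\one_{\{0<u<t\}}dx$. The measure $\nu$ is carried by
$\Gamma$, and \eqref{layer} with $\varphi=\zeta_j$ gives
$\nu(5B^j)\lesssim d_j^{N-1}(1+d_j/h)^{1/2}$. Now $\gamma=0$ on $\partial E$, and
$|\gamma|\lesssim\min(1,d_j/h)$ on $5B^j$. Hence
$\int\gamma^2d\nu\lesssim h^{-2}\sum_jd_j^{N+1}\lesssim\DD_n$.
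\end{proof}

\begin{lem}\label{move}
For $n\ge1$,
\[
|\Om_{n+1}\triangle\Om_n|+\|u_{n+1}-u_n\|_{L^1}
\lesssim h\sqrt{\DD_{n+1}}+\J(\Om_{n-1})-\J(\Om_{n+1}).
\]
\end{lem}

\begin{proof}
Let $0<\ell\le h/4$ and $x\in\Gamma\setminus\Sigma$. In $B_\ell(x)$ we have
$\frac14\le q\le2$. By Lemma~\ref{step}(ii) and (iii), this ball contains a ball
of radius $c\ell$ on which $0<u<C\ell$. By \eqref{layer}, at most $C\ell^{1-N}$
such balls $B_\ell(x)$ can be disjoint. The $\ell$-neighborhood of $\Sigma$ has
measure $O(h\DD_n)$ by \eqref{vitali}. Therefore
\[
|\Om_{n+1}\triangle\Om_n|\le|\{d(\cdot,\Gamma)<\ell\}|+\frac{h^2\DD_{n+1}}\ell
\lesssim\ell+h\DD_n+\frac{h^2\DD_{n+1}}\ell .
\]
Optimizing in $\ell$ and using \eqref{diss} gives the bound for the sets.

Let $\hat\Om=\Om_n\cup\Om_{n+1}$, with profile $\hat u$ and multiplier
$\hat\lambda\le\min(\lambda_n,\lambda_{n+1})$. Comparing $u_{n+1}$ with $\hat u$
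gives $V(\lambda_{n+1}-\hat\lambda)\le|\Om_n\setminus\Om_{n+1}|$. Also,
\[
V|\lambda_n-\lambda_{n+1}|\le\J(\Om_n)-\J(\Om_{n+1})+|\Om_n\triangle\Om_{n+1}|.
\]
For $i=n,n+1$ the maximum principle gives $u_i/\lambda_i\le\hat u/\hat\lambda$, so
$\|\hat u/\hat\lambda-u_i/\lambda_i\|_{L^1}=V/\hat\lambda-V/\lambda_i$. The bound
for the profiles follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
The profiles $u_n$ lie in a fixed compact subset of $L^1$. By Lemma~\ref{move} and
\eqref{diss}, the curves $u^h$ have uniformly bounded variation on bounded time
intervals. Helly's theorem gives an energy solution, which has volume $V$ and
support in $\overline{B_R}$. Since $\Delta u\ge-C$, we may and do identify
$u(\cdot,t)$ with the pointwise limit of its averages over small balls.

The first inclusion follows from \eqref{onestep}. It passes to the limit because
$u_n\ge c\,d(\cdot,\Om_n^c)^2$. For the second, let $y\in\overline{B_R}$ and
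$s_n=d(y,\Om_n)$, with $s_0>0$. If $s_n>0$, a radial barrier in
$B_{2s_n}(y)\setminus B_{s_n}(y)$ touches $u_n$ from above at a nearest point $x$,
with slope at most $C/s_n$. Lemma~\ref{step}(v) gives
$s_{n-1}-s_n\le\sd(x)_+\le Ch/s_n^2$. Together with \eqref{onestep}, this shows for
small $h$ that $s_n\ge s_0/2$ as long as $nh\le cs_0^3$.
\end{proof}

\section{Convergence for General Initial Data}

We first show that $L^1$ closeness over a time interval removes holes and
outlying droplets.

\begin{lem}\label{haus}
Let $U$ be an equilibrium, let $\delta$ be small, and put $s=\delta^{1/(2N+2)}$.
Suppose that $(n_1-n_0)h\ge\frac12$ and that, with $n$ ranging over $[n_0,n_1]$
and $n_0\ge1$,
\[
\int\max_n|u_n-u[U]|+\Big|\bigcup_n\Om_n\setminus U\Big|\le\delta .
\]
Then $\{d(\cdot,U^c)>Cs\}\subset\Om_{n_1}\subset\{d(\cdot,U)<Cs\}$ and
$|u_{n_1}-u[U]|\le Cs$.
\end{lem}

\begin{proof}
By \eqref{mean}, $u_n\le u[U]+Cs^2$ for all these $n$.

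1. Outside a set of measure $\delta/s\ll s^N$, a point $y$ satisfies
$\max_n|u_n-u[U]|(y)\le s$. Take such a point with $u[U](y)\ge Ks$, where $K$ is a
large constant, and put $s_n=d(y,\Om_n^c)>0$. If $s_n\le s$, Harnack's inequality
gives $u_n\ge2(s_n-|\cdot-y|)$. By Lemma~\ref{step}(v), a nearest point
$x\in\partial\Om_n$ has $\sd(x)\ge h$. Hence $s_{n-1}\le s_n-h$. This cannot
continue from $n_1$ back to $n_0$, so $B_s(y)\subset\Om_{n_1}$. These balls cover
$\{u[U]\ge(K+1)s\}$, which proves the first inclusion. The lower bound on
$u_{n_1}$ now follows from the mean value inequality in balls of radius $s$ inside
$\Om_{n_1}$.

2. Outside a set of measure $C\delta$, the maximal function of the indicator of
$W=\bigcup_n\Om_n\setminus U$ is at most $2^{-N-3}$. Take such a point $y$ with
$d(y,U)\ge4s$. Then $y\notin W$, since $W$ is open. For $r\le4s$, the mean value
inequality shows that $S(r)=\sup_{B_r(y)}u_n$ satisfies
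$S(r/2)\le\frac18S(r)+Cr^2$. Since $S(4s)\lesssim s^2$, we obtain $S(r)\lesssim r^2$.

Now put $s_n=d(y,\Om_n)$ and suppose $s_n\le s$. At a nearest point $x$, the
function $u_n$ is touched from above with slope $O(s)$. For this we use a radial
barrier in $B_{2s_n}(y)\setminus B_{s_n}(y)$, or $C|\cdot-y|^2$ if $s_n=0$.
Lemma~\ref{step}(v) gives $B_{h/2}(x)\subset\Om_{n-1}$. As $y\notin\Om_{n-1}$, it
follows that $s_{n-1}\le s_n-h/2$. As before, $B_s(y)$ must miss $\Om_{n_1}$.
These balls cover $\{d(\cdot,U)\ge5s\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b) and (c)]
1. \emph{Energy decay.} Passing to a subsequence, we may assume that
$\J(\Om^h(t))\to J(t)$ for every $t$. The function $J$ decreases to a limit
$J_\infty$. By \eqref{diss},
\[
\limsup_{h\to0}\int_s^t\DD^h\le J(s)-J(t)\qquad\text{for a.e. }s<t .
\]
A diagonal argument gives steps $n_h$ with $\DD_{n_h}\to0$ and
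$\J(\Om_{n_h})\to J_\infty$, where $n_hh\to\infty$ as slowly as we wish. By
Proposition~\ref{critical} and Lemma~\ref{bubble}, $J_\infty=j_k$ for some $k$.

For large $t$, and for $h$ small depending on $t$, we claim that
\begin{equation}\label{lojh}
(\J(\Om^h(t))-j_k)_+^{2/(1+\alpha)}\le C\DD^h(t).
\end{equation}
This is trivial unless $\DD^h(t)$ is small. In that case Lemma~\ref{bubble} places
$\Om^h(t)$ near an equilibrium in $B_R$. This equilibrium has $k$ drops, since its
energy is near $j_k$, and Theorem~\ref{loj} applies. By Fatou's lemma, $y=J-j_k$
satisfies $y'\le-cy^{2/(1+\alpha)}$ in distributions for large $t$. Hence
$y(t)\lesssim t^{-(1+\alpha)/(1-\alpha)}\le t^{-1-2\alpha}$.

2. \emph{Finite length.} Let $\ell^h[s,t]$ be the total variation of
$(\one_{\Om^h},u^h)$ in $L^1$ over $[s,t]$. Lemma~\ref{move} and the
Cauchy--Schwarz inequality give
\begin{equation}\label{length}
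\limsup_{h\to0}\ell^h[s,t]\lesssim\sqrt{(t-s)\,y(s-1)}+y(s-1).
\end{equation}
Summing over dyadic intervals, we get $\limsup_h\ell^h[t,t']\lesssim t^{-\alpha}$
for large $t$, uniformly in $t'>t$. In particular $u(\cdot,t)$ has a limit
$u_\infty$ in $L^1$.

Fix a large $t$. Let $n_hh\to\infty$ so slowly that $u_{n_h}\to u_\infty$ and
$\ell^h[t,n_hh]\lesssim t^{-\alpha}$. By Lemma~\ref{bubble}, $u_\infty=u[U]$ for an
equilibrium $U$ with $k$ drops, and $|\Om_{n_h}\triangle U|\to0$. So for small $h$
the steps in $[t,t+1]$ satisfy the hypothesis of Lemma~\ref{haus} with
$\delta=Ct^{-\alpha}$. Its conclusions pass to the limit $h\to0$. Every point of
$\partial U$, including a point of tangency, lies within $C'\sqrt s$ of
$\{d(\cdot,U)>Cs\}$. This proves (b) with $\sigma=\alpha/(4N+4)$.

3. \emph{Separated limits.} For large $t$ and small $h$, $u^h(t)$ is close to
$u[U]$ in $L^1$. If $U$ is separated, Theorem~\ref{loj} with $\mathcal K=\{U\}$
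gives \eqref{lojh} with exponent $1$. Thus $y$ decays exponentially. Summing
\eqref{length} over unit intervals and repeating step 2 proves (c).
\end{proof}

\begin{lem}\label{trap}
Let $U=\bigcup_iB_{r_k}(z_i)$ be separated. Let $\delta_n$ be the least $\delta\ge0$
such that $\bigcup_iB_{r_k-\delta}(z_i)\subset\Om_n\subset\bigcup_iB_{r_k+\delta}(z_i)$.
If $\delta_{n-1}$ and $h$ are small, then $\delta_n\le\delta_{n-1}+Ch\delta_n$.
\end{lem}

\begin{proof}
By \eqref{onestep}, $\delta_n$ is small. Monotonicity of the multiplier under
inclusion gives $\lambda_n=N/r_k+O(\delta_n)$. So $u_n$ lies between paraboloids
over the inner and outer balls whose boundary slopes are $1+O(\delta_n)$. One of
them touches $u_n$ at a point $x\in\partial\Om_n$. If it is an outer one,
Lemma~\ref{step}(v) gives $\delta_n-\delta_{n-1}\le\sd(x)\le Ch\delta_n$. If it is
an inner one, the same holds with $-\sd(x)$.
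\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}(a)]
We have $j_k=J_\infty\le\J(\Om_0)$, so $\J(\Om_0)<j_2$ forces $k=1$. Now assume
\eqref{Rr}. By Lemma~\ref{reflect}, $u[U](y)\ge u[U](x)$ whenever $y\prec x$. If a
center $z_i$ lay outside $\overline{B_\rho}$, then $(1-a)z_i\prec z_i$ for small
$a>0$. This is impossible, since $u[U]$ has a strict local maximum at $z_i$. So
all centers lie in $\overline{B_\rho}$. If $k\ge2$, Lemma~\ref{pack} gives
$\rho\ge(k/2)^{1/(N+1)}r_k=r_2$.

For $\rho>r_2$, the set $B_{r_2}(\rho e_1)\cup B_{r_2}(-\rho e_1)$ satisfies
\eqref{Rr} and has energy $j_2$. By Lemma~\ref{trap}, the scheme leaves it fixed
for small $h$. Hence both thresholds are sharp.
\end{proof}

\section{The Optimal Rate and Viscosity Solutions}

\subsection{Linearization}
Rescale $x,t,u,h$ by a common factor so that $r_1=1$. For a small function $f$ on
$S^{N-1}$, let $G[f]=\{r\theta:0\le r<1+f(\theta)\}$. We say that $\Om$ is
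\emph{$b$-close to $f$} if $G[f-b]\subset\Om\subset G[f+b]$. Let $\Lambda$ be the
Dirichlet-to-Neumann map of $B_1$, let $\bar f$ be the mean of $f$, and set
\[
\LL f=2(f-\Lambda f)-2(N+2)\bar f .
\]
On spherical harmonics of degree $l\ge1$ this operator equals $-2(l-1)$, and on
constants it equals $-2(N+1)$. By the Poisson formula for $t\le1$ and the
expansion in spherical harmonics for $t\ge1$, the operators $e^{t\LL}$ are
uniformly bounded on $C(S^{N-1})$.

\begin{lem}\label{lin}
Given $T_0\ge2$ and $\e_0>0$, the following holds for all small $\delta$ and $h$,
and for $T\in[T_0,T_0+1]\cap h\mathbb N$. Let $f_0$ be a spherical harmonic of
degree two and let $b\ge0$, with $\|f_0\|_\infty+b\le1$. If $\Om^h$ is
$\delta b$-close to $\delta f_0$ at some step, then a time $T$ later it is
$\delta\e_0$-close to
\[
\delta\big(e^{-2T}f_0+e^{(T-1)\LL}f_1\big)
\qquad\text{for some }f_1\text{ with }\|f_1\|_\infty\le C_Nb .
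\]
\end{lem}

\begin{proof}
Take the given step as time $0$. We fix a small $\e$ and then a small $s$. Terms
written $O(\cdot)$ in this proof may depend on $T_0,\e,s$.

1. By Lemma~\ref{trap}, $\Om^h$ is $O(\delta)$-close to $0$ on $[0,T]$. Hence
\[
a=\frac1\delta\Big(\frac{\lambda^h}N-1\Big),\qquad
\psi=\frac1\delta\Big(u^h-\frac{\lambda^h}{2N}(1-|x|^2)\Big)
\]
are $O(1)$ in $\Om^h$, and $\psi$ is harmonic there. Consider the harmonic function
in $\{1-s<|x|<1\}$ with outer data $f$ and inner data $\psi$. Write its radial
derivative at $|x|=1$ as $\Lambda_sf-K_s\psi$. The operator $K_s$ is positive and
smoothing, and $\kappa:=\Lambda_s1=K_s1\to\infty$ as $s\to0$. Choose $s$ so that
$\kappa\ge2$ and $\kappa e^{-2(\kappa-1)}\le\e$. Define $f^\pm$ by
\[
\partial_tf^\pm=2(a+f^\pm-\Lambda_sf^\pm+K_s\psi)\pm\e,\qquad
f^\pm(0)=f_0\pm(b+\e).
\]
Expanding in spherical harmonics shows that $f^\pm$ and $\partial_tf^\pm$ are
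$O(1)$ in every $C^m(S^{N-1})$. The gap $y=f^+-f^-$ depends only on $t$ and solves
$y'=-2(\kappa-1)y+2\e$. Therefore
\begin{equation}\label{gap}
\int_0^1\kappa y\le C_N(b+\e),\qquad\kappa y\le C_N\e\ \text{ on }[1,T].
\end{equation}

2. We claim that $G[\delta f^-]\subset\Om_n\subset G[\delta f^+]$ at each time
$nh\le T$. Suppose that the second inclusion first fails at step $n$; the other
case is symmetric. Let $F=f^+(nh)+\tau$, where $\tau>0$ is the least constant with
$\Om_n\subset G[\delta F]$. Then $\tau=O(1)$, and the two boundaries meet at some
point $x$. Let $\phi$ solve
\begin{equation}\label{phi}
-\Delta\phi=\lambda_n\text{ in }G[\delta F]\setminus\overline{B_{1-s}},\qquad
\phi=u_n\text{ on }\partial B_{1-s},\qquad\phi=0\text{ on }\partial G[\delta F].
\end{equation}
Then $\phi$ touches $u_n$ from above at $x$. Pull \eqref{phi} back to the round
annulus. Schauder estimates and $\kappa\ge1$ give
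\[
|D\phi(x)|^2-1=2\delta(a+F-\Lambda_sF+K_s\psi)+O(\delta^2)
\le\delta\big(\partial_tf^+-\e+O(\delta)\big),
\]
where $\partial_t$ is the left derivative at $nh$. On the other hand,
$\Om_{n-1}\subset G[\delta f^+((n-1)h)]$, and $a,\psi$ are constant in time during
the step. So $\sd(x)/h\ge\delta(\partial_tf^++O(\delta+h))$. For small $\delta$
and $h$ this contradicts Lemma~\ref{step}(v).

3. By step 2 and the maximum principle, $\psi$ differs from the harmonic extension
of $f^+$ by at most $y+O(\delta+h)$ on $\overline{B_{1-s}}$. The volume constraint
and the mean value property give $a=-(N+2)\psi(0)+O(\delta)$. Hence, for small
$\delta$ and $h$,
\[
|\partial_tf^+-\LL f^+|\le C_N\kappa y+2\e .
\]
By Duhamel's formula and \eqref{gap},
\[
\|f^+(1)-e^{-2}f_0\|_\infty\le C_N(b+\e),\qquad
\|f^+(T)-e^{(T-1)\LL}f^+(1)\|_\infty\le C_NT\e .
\]
Taking $\e$ much smaller than $\e_0/T$ completes the proof.
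\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(d)]
Fix a large $T_0$ and a sufficiently small $\e_0$. By Section~4, at some fixed time
and for all small $h$, a translate of $\Om^h$ is $\delta$-close to $0$, with
$\delta$ as small as we wish. Apply Lemma~\ref{lin} with $f_0=0$ and $b=1$. Up to
an error $C_Ne^{-2T}$, the function $e^{(T-1)\LL}f_1$ is a spherical harmonic of
degree one. Moving the center by at most $C_N\delta$ removes this term, with an
error $O(\delta^2)$. So a time $T$ later the set is $C_Ne^{-2T}\delta$-close to $0$
about the new center.

We iterate, using Lemma~\ref{trap} at intermediate times. The centers converge
geometrically, and all bounds are uniform in $h$. The profile is trapped between
the corresponding paraboloids. Letting $h\to0$ gives every rate
$\mu<2-T_0^{-1}\log C_N$, and $T_0$ is arbitrary.

For optimality, fix a small $b_0=b_0(N)$. Suppose the set is
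$b_0\|F\|_\infty$-close to a small harmonic $F\neq0$ of degree two. Apply
Lemma~\ref{lin} and recenter. The new degree two part $F'$ satisfies
\[
\tfrac12e^{-2T}\|F\|_\infty\le\|F'\|_\infty\le2e^{-2T}\|F\|_\infty .
\]
The remainder is at most $C_N(b_0e^{-4T}+\e_0+\|F\|_\infty)\|F\|_\infty$, which is
less than $b_0\|F'\|_\infty$. So the hypothesis propagates. The boundary of such a
set has Hausdorff distance at least $c\|F\|_\infty$ from every unit sphere. Energy
solutions starting from $G[F]$ therefore satisfy
$e(mT_0)\ge c\,(\frac12\exp(-2T_0))^m$ for all $m$. Since $T_0$ is arbitrary, no
rate $\mu>2$ holds for all solutions.
\end{proof}

\subsection{Viscosity solutions}
We use the notion of \cite[Section 3]{FK}. A continuous $u$ is a viscosity solution
if no strict classical supersolution touches it from above, and no strict classical
subsolution touches it from below.

\begin{proof}[Proof of Theorem~\ref{single}(c)]
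Let $u$ be a solution from \cite[Theorem 1.1]{FK}. It is shown there that $u$ is a
viscosity solution, that $\lambda(t)$, $\Om_t$ and $\Gamma_t$ are continuous in
$t$, and that a translate of $\Om_t$ is eventually $\delta$-close to $0$ for any
$\delta>0$. The proof of the upper bound in Theorem~\ref{main}(d) used the scheme
only in two comparison arguments. We replace them as follows.

In place of Lemma~\ref{trap}, compare $\Gamma_t$ with the spheres of radii
$1\pm2\delta e^{Kt}$ on $[0,T]$. Suppose that the first contact occurs at $t_0$,
say with the outer sphere. The paraboloid over the moving ball with multiplier
$\lambda(t_0)+\delta$ lies above $u$ for $t\le t_0$ near $t_0$. Its boundary slope
differs from $1$ by at most $C_N\delta e^{Kt_0}$. For large $K$ it is a strict
supersolution, which is a contradiction.

In step 2 of Lemma~\ref{lin}, $a$ and $\psi$ are now continuous in time, so
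$f^\pm$ are $C^1$ in time. Suppose that $\Gamma_t$ first meets
$\partial G[\delta f^+]$ at $t_0$. Define $\phi(\cdot,t)$ by \eqref{phi} with
$F=f^+(t)$, right side $\lambda(t_0)+\delta^2$, and inner data
$u(\cdot,t_0)+\delta^2$. Then $\phi$ lies above $u$ for $t\le t_0$ near $t_0$. The
same expansion shows that it is a strict supersolution near the contact point,
again a contradiction. The lower barriers are symmetric, and the rest of the proof
is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}(b)]
Let $s_n=d(0,\Om_n^c)$. By \eqref{inball}, $\Om_n\subset B_{s_n+2\rho}$, so
$\lambda_n\ge N(s_n+2\rho)^{-N-2}$. The paraboloid over $B_{s_n}$ thus touches
$u_n$ from below with slope at least $s_n(s_n+2\rho)^{-N-2}$. By hypothesis there
is $\rho'\in(\rho,s_0]$ such that this slope exceeds $1$ whenever
$s_n\in[\rho,\rho']$. In that case the contact point lies outside $\Om_{n-1}$, by
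Lemma~\ref{step}(v). Since $s_n\ge s_{n-1}-h$, induction gives $s_n\ge\rho'$ for
all $n$.

We use two facts from \cite[Appendix A]{FK}. A set with $\rho$-reflection that
contains $B_{\rho'}$ is star-shaped with respect to the ball of radius
$(\rho'^2-\rho^2)^{1/2}$. For such subsets of $B_R$, the profile is uniformly
H\"older continuous, and the profile, the multiplier and the boundary depend
H\"older continuously on the set in the Hausdorff distance. The inclusions in
Theorem~\ref{main}(a) can be started from any step, which gives a H\"older modulus
in time as $h\to0$. Hence $u^h$, $\lambda^h$, $\Om^h$ and $\partial\Om^h$ converge
locally uniformly in time, and $u(\cdot,t)=u[\Om_t]$ is H\"older continuous and
uniformly star-shaped.

Suppose that a strict supersolution $\phi$, with $D\phi\ne0$, touches $u$ from
above at a point of the contact line. We may assume that the contact is strict in a
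backward cylinder. The maximum $c_h$ of $u_n-\phi(\cdot,nh)$, over $\overline{\Om_n}$
and over the steps in this cylinder, is attained at points $(x_h,nh)$ tending to
the contact point. Since $-\Delta\phi>\lambda_n$, we have $x_h\in\partial\Om_n$.
Near $x_h$ we also have $\Om_{n-1}\subset\{\phi(\cdot,(n-1)h)+c_h>0\}$. By
Lemma~\ref{step}(v),
\[
\phi_t/|D\phi|+o(1)\le\sd(x_h)/h\le|D\phi|^2-1,
\]
which is a contradiction. For a subsolution we argue in the same way with the
minimum of $u_n-\phi$ over the whole cylinder.
\end{proof}

\appendix
\section{A Packing Estimate}

The proof combines classical arguments of Blichfeldt \cite{B} and Rankin \cite{R}.

\begin{lem}\label{pack}
If $k\ge2$ points $z_i\in\overline{B_s}\subset\R^N$ have mutual distances at least
$2$, then $k\le2s^{N+1}$.
\end{lem}

\begin{proof}
1. Let $s\ge2$. For any $y$ and any $m$ of the points,
$\sum|y-z_i|^2\ge\frac1m\sum_{i<j}|z_i-z_j|^2\ge2(m-1)$. Hence
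$\sum_i(2-|y-z_i|^2)_+\le2$. Integrate this over $B_{\sqrt{s^2+2}}$, which contains
half of each ball $B_{\sqrt2}(z_i)$. The result is
\[
k\le(N+2)(1+s^2/2)^{N/2}\le(N+2)(3/4)^{N/2}s^N\le4s^N\le2s^{N+1}.
\]

2. Let $s<2$. Then no $z_i$ is zero. The function $(a^2+a'^2-4)/(2aa')$ increases
in each variable on $(0,s]$. So the unit vectors $\nu_i=z_i/|z_i|$ satisfy
$\nu_i\cdot\nu_j\le1-2/s^2$. If $s<\sqrt2$, these products are negative, so
$k\le N+1$. Also $|\sum\nu_i|^2\ge0$ gives $s^2\ge2-2/k$. Then
$2s^{N+1}\ge2(2-2/k)^{k/2}\ge k$. The last inequality is checked directly for
$k=2,3$, and it follows from $2(3/2)^{k/2}\ge k$ for $k\ge4$.

3. Let $\sqrt2\le s<2$. Put $c_N=N\omega_N/\omega_{N-1}$ and $b=\frac{N-1}{N+1}$.
A spherical cap of angular radius $\arcsin x$ occupies the fraction
\[
\frac{N-1}{c_N}\int_0^x\frac{y^{N-2}\,dy}{\sqrt{1-y^2}}
\ge\frac{x^{N-1}}{c_N\sqrt{1-bx^2}}
\]
of the sphere, by Jensen's inequality. The open caps about the $\nu_i$ with $x=1/s$
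are disjoint. Hence
\[
k\le c_Ns^{N-1}\sqrt{1-b/s^2}\le\tfrac12c_N\sqrt{1-b/2}\;s^{N+1}.
\]
This suffices for $N\le4$, since $c_2=\pi$, $c_3=4$ and $c_4=3\pi/2$.

For $N\ge5$ take $x=\sqrt2/s$. If a unit vector $y$ lies in several of these open
caps, the projections of their centers onto $y^\perp$ have negative inner products.
So $y$ lies in at most $N$ caps. Since
$x^2\sqrt{1-bx^2}\le2/(3\sqrt3\,b)\le1/\sqrt3$, we obtain
$k\le3^{-1/2}a_Ns^{N+1}$ with $a_N=Nc_N2^{-(N+1)/2}$. Finally $a_5=\frac{10}3$,
$a_6<\frac{10}3$, and $a_{N+2}/a_N=(N+1)(N+2)/(2N^2)<1$. Since
$\frac{10}{3\sqrt3}<2$, the lemma follows.
\end{proof}

\end{document}
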